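# A short proof of the Jones–Maggioni–Schul parametrization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Maggioni and Schul proved that near any interior point of a $d$-dimensional domain, or of a manifold with a Hölder metric, $d$ suitably chosen Laplace eigenfunctions form bi-Lipschitz coordinates with universal bounds. We give a short proof that uses no heat kernels, Brownian motion, Green functions or smoothing of the metric. Its only input from elliptic theory is the textbook interior Schauder estimate. The same two lemmas also give their heat triangulation theorem.

## 1. Statements and background

### 1.1 The theorems

Let $M$ be a smooth $d$-manifold, possibly noncompact or with boundary, with a continuous Riemannian metric $g$. Write $\mu$ for the volume, $d_M$ for the distance and $B_M(z,r)$ for metric balls. Let $L\ge0$ be the Dirichlet or Neumann Laplacian, that is, the self-adjoint operator of the form
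$$\mathcal E(f,h)=\int_M g(df,dh)\,d\mu$$
on $H^1_0(M)$ or $H^1(M)$. Functions are real, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(M,\mu)$.

Write $B_r=\{x\in\mathbb R^d:|x|<r\}$. We assume that a chart identifies a neighbourhood of an interior point $z$ with $B_\rho$, and $z$ with $0$. In this chart we assume, for some $0<\alpha\le1$ and $H\ge 0$, that
$$g^{ij}(0)=\delta^{ij},\qquad |g^{ij}(x)-g^{ij}(y)|\le H\,(|x-y|/\rho)^\alpha\quad(x,y\in B_\rho).\tag{1}$$
For a Euclidean domain $\Omega$, this holds with $H=0$ whenever $\rho\le\operatorname{dist}(z,\partial\Omega)$.

**Theorem 1 (eigenfunction coordinates).** *There are constants $\kappa_0=\kappa_0(d,\alpha,H)$ and $C_d\ge1$, the latter depending only on $d$, with the following property. Suppose that $L$ has discrete spectrum. Let $(\varphi_j)$ be any orthonormal basis with $L\varphi_j=\lambda_j\varphi_j$. Let $\kappa\ge\kappa_0$ and $\mathcal B=B_M(z,\rho/\kappa)$. Then there are indices $i_1,\dots,i_d$ such that, with*
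$$\gamma_l=\Big(\frac1{\mu(\mathcal B)}\int_{\mathcal B}\varphi_{i_l}^2\,d\mu\Big)^{-1/2},\qquad \Phi=(\gamma_1\varphi_{i_1},\dots,\gamma_d\varphi_{i_d}),$$
*the following hold.*

*(a) For $x,y\in\mathcal B$,*
$$\frac1\rho\,d_M(x,y)\le|\Phi(x)-\Phi(y)|\le\frac{C_d\,\kappa}{\rho}\,d_M(x,y).$$

*(b) $\rho^{-2}\le\lambda_{i_l}\le\kappa\rho^{-2}$ for each $l$.*

*(c) $\gamma_l\ge\kappa^{-1}\rho^{d/2}$ for each $l$. If moreover*
$$\#\{j:0<\lambda_j\le\Lambda\}\le C_{\rm count}\,\Lambda^{d/2}\mu(M)\quad\text{for all }\Lambda>0,\tag{2}$$
*then $\gamma_l\le\kappa\,(C_{\rm count}\,\mu(M))^{1/2}$.*

The second theorem needs no assumption on the spectrum or the volume. Let $K_t$ be the integral kernel of $e^{-tL}$.

**Theorem 2 (heat triangulation).** *Let $p_1,\dots,p_d\in\mathbb R^d$ be unit vectors whose Gram matrix has least eigenvalue $\nu>0$. There are $\sigma\in(0,1)$ and $C'>1$, depending only on $d,\alpha,H,\nu$, with the following property. Put $\kappa=\sigma^{-2}$ and $t=\rho^2/\kappa$. Let $y_i\in B_\rho$ be a positive multiple of $p_i$ with $\sigma\rho\le d_M(z,y_i)\le2\sigma\rho$. Then $\Phi(x)=(\rho^dK_t(x,y_i))_{i=1}^d$ satisfies*
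$$\frac{d_M(x,x')}{C'\rho}\le|\Phi(x)-\Phi(x')|\le\frac{C'\,d_M(x,x')}{\rho}\qquad\big(x,x'\in B_M(z,\rho/\kappa)\big).$$

### 1.2 Relation to the original statements

These are the main results of Jones, Maggioni and Schul [8]: Theorems 2.1.1 and 2.2.1, and the Heat Triangulation Theorem. In their notation, $H=\rho^\alpha\|g\|_\alpha$. Their eigenfunction theorem assumes $\mu(M)=1$ and $(g^{ij})\le c_{\max}I$ in the chart. Then
$$c_{\max}^{-d/2}|B_1|\rho^d\le\mu(B_\rho)\le1,$$
so $H$ is bounded in terms of their parameters. For Euclidean domains, $\kappa_0$ depends only on $d$.

The factor $C_d$ in (a) needs a comment. The statement in [8] uses one letter $\kappa$ for all constants and omits this factor, while the proof there averages over a larger ball when defining $\gamma_l$. That version follows from Theorem 1. Put $\kappa'=C_d\kappa$, keep the weights, and restrict $\Phi$ to $B_M(z,\rho/\kappa')$. All the inequalities of their theorem then hold verbatim with $\kappa'$.

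If the weights are averaged over exactly $B_M(z,\rho/\kappa)$, as in Theorem 1, a dimensional factor is unavoidable. Take a box centred at $z=0$, with its product eigenfunctions. If $\nabla\varphi(0)\ne0$, then $\varphi$ has exactly one sine factor, so $|\varphi(x)|\le|\nabla\varphi(0)||x_i|$ for some $i$. The mean of $x_i^2$ on $B_r$ is $r^2/(d+2)$. Hence $|\nabla(\gamma\varphi)(0)|\ge\sqrt{d+2}\,\kappa/\rho$.

### 1.3 Previous proofs

The proof in [8] begins with two-sided estimates for the heat kernel and its gradient. These use Brownian stopping times, the Green function bounds of Grüter and Widman, and perturbation of the Dirichlet eigenfunctions of a ball. The proof then bounds eigenfunctions by an $L^p$ bootstrap, truncates the heat kernel expansion three times, and selects $d$ eigenfunctions. Finally it passes from $C^2$ to $C^\alpha$ metrics by approximation.

I know of no other proof of Theorem 1 in this generality. Bates [2] uses the theorem as a black box, and Lin and Wu [9] follow its strategy for the connection Laplacian. The closest simplification is due to Portegies [13], who compares the heat kernel with the Euclidean one using Gaussian bounds and parabolic Schauder theory. He works in harmonic coordinates, on closed manifolds with lower bounds on Ricci curvature and injectivity radius. He obtains embeddings by heat kernels and by many eigenfunctions, rather than the selection of $d$ eigenfunctions in Theorem 1.

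### 1.4 What is new

The contribution is the proof. We replace the heat kernel by a continuous spectral multiplier that is already supported in the desired eigenvalue window, so nothing has to be truncated. Two short lemmas then replace the analysis in [8].

- Lemma 3 gives all upper bounds by one application of the Schauder estimate, in one extra variable.
- Lemma 4 compares $L$ with the Euclidean Laplacian by one energy identity.

Both apply directly to Hölder metrics, in every dimension and with either boundary condition. The proof also places the $d$ eigenvalues within a factor $1+\eta$ of each other, for any prescribed $\eta>0$. It uses compactness, and we do not compute the constants.

The individual devices are known. The extra variable appears in work of F.-H. Lin [10], Jerison and Lebeau [7], and Ortega-Cerdà and Pridhnani [12]. The passage from resolvents to continuous functions is the standard argument of [14, Theorem VIII.20]. Spectral embeddings have been studied by blow-up in [1] and with compactly supported multipliers in [11]. On a fixed smooth closed manifold, the key lower bound (11) below also follows from the differentiated pointwise Weyl law (see [4, 6]). The use of pigeonholing and of successive orthogonal directions comes from [8].

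## 2. Preliminaries

We may assume $\alpha<1$, since (1) with $\alpha=1$ implies (1) with $\alpha=1/2$ and constant $\sqrt2H$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $d$ and $\alpha$. Matrices carry the operator norm, and $\|f\|_{C^{1,\alpha}}=\sup|f|+\sup|\nabla f|+[\nabla f]_\alpha$.

**The Schauder estimate** [5, Theorems 8.24 and 8.32, Corollary 8.36]. *Let $D'\Subset D$ be bounded domains in $\mathbb R^n$. Let $\mathcal A$ be a symmetric matrix function on $D$ with $\frac12I\le\mathcal A\le2I$ and $[\mathcal A]_\alpha\le1$. Every weak solution $U\in H^1(D)$ of $\operatorname{div}(\mathcal A\nabla U)=0$ belongs to $C^{1,\alpha}(D')$, and*
$$\|U\|_{C^{1,\alpha}(D')}\le C(n,\alpha,D',D)\,\|U\|_{L^2(D)}.\tag{3}$$

For Euclidean domains we need (3) only for harmonic functions. The appendix recalls the short classical proof of the general case.

**Flat charts.** In a chart put $G=(g_{ij})$, $m=\sqrt{\det G}$ and $A=mG^{-1}$. Then $d\mu=m\,dx$, and $\mathcal E(f,h)=\int A\nabla f\cdot\nabla h\,dx$ when $h$ is supported in the chart.

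For $0<\varepsilon\le1/10$, call $M$ with its chart *$\varepsilon$-flat* if the chart contains $B_{1/\varepsilon}$ and each of $G-I$, $m-1$, $A-I$ has norm at most $\varepsilon$ in $C^\alpha(B_{1/\varepsilon})$. In that case, comparing lengths of curves gives
$$\tfrac34|x-y|\le d_M(x,y)\le\tfrac43|x-y|\quad(x,y\in B_3),\qquad\{d_M(0,\cdot)\le2\}\subset B_3.\tag{4}$$
Curves that leave $B_{10}$ are too long to matter here. In particular, $B_{\delta/2}\subset B_M(0,\delta)\subset B_{2\delta}$ for $\delta\le1$.

**Rescaling.** To *rescale by $r=\sigma\rho$* means to use the metric $r^{-2}g$ and the coordinates $x/r$. Marking the new objects with tildes, we have
$$\tilde d_M=d_M/r,\qquad\tilde\lambda_j=r^2\lambda_j,\qquad\tilde\varphi_j=r^{d/2}\varphi_j,\qquad\tilde K_1=r^dK_{r^2}.\tag{5}$$
The new inverse metric is $g^{ij}(rx)$ on $B_{1/\sigma}$. If $\sigma\le\varepsilon$, then by (1) it is within $2H(\sigma/\varepsilon)^\alpha$ of $\delta^{ij}$ in $C^\alpha(B_{1/\varepsilon})$. Since $G,m,A$ are smooth functions of the inverse metric, there is $\sigma_0=\sigma_0(\varepsilon,d,\alpha,H)\in(0,\varepsilon]$ such that the rescaled manifold is $\varepsilon$-flat whenever $\sigma\le\sigma_0$.

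**Almost linear maps.** Suppose a $d\times d$ matrix $T$ has singular values in $[\beta,\beta']$, and $\|D\Psi-T\|\le\beta/2$ on a Euclidean ball. Integration along segments gives, on that ball,
$$\tfrac12\beta\,|x-y|\le|\Psi(x)-\Psi(y)|\le2\beta'|x-y|.\tag{6}$$

## 3. Two lemmas

In this section $M$ is $\varepsilon$-flat, and the spectrum of $L$ is arbitrary. Call a Borel function $F$ on $[0,\infty)$ *admissible* if $|F(\lambda)|\le3e^{-\lambda/2}$. This includes $e^{-\lambda/2}$, $e^{-\lambda}$, and every Borel $F$ supported in $[0,2]$ with $|F|\le1$.

**Lemma 3.** *If $F$ is admissible and $h\in L^2(M)$, then*
$$\|F(L)h\|_{C^{1,\alpha}(B_3)}\le C\|h\|.\tag{7}$$
*If $L\varphi=\lambda\varphi$ with $\lambda\le2$, then*
$$\|\varphi\|_{C^{1,\alpha}(B_1)}\le C\|\varphi\|_{L^2(B_2)}.\tag{8}$$

*Proof.* Let $f=F(L)h$ and $U(\cdot,s)=e^{s\sqrt L}f$. By the spectral theorem and the decay of $F$, the map $s\mapsto U(\cdot,s)$ is smooth with values in the domain of $L$, and $\partial_s^2U=LU$. Testing against $\zeta\in C_c^\infty(B_4\times(-1,1))$ gives
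$$\iint\big(A\nabla_xU\cdot\nabla_x\zeta+m\,\partial_sU\,\partial_s\zeta\big)\,dx\,ds=0.$$
Thus (3) applies with $n=d+1$ and $\mathcal A=\operatorname{diag}(A,m)$. Restricting to $s=0$, we obtain
$$\|f\|_{C^{1,\alpha}(B_R)}\le C\sup_{|s|<1}\|e^{s\sqrt L}f\|_{L^2(B_{R+1})}\qquad(R=1,3).$$
For (7), take $R=3$ and use $\sqrt\lambda-\lambda/2\le1/2$. For (8), take $R=1$ and $f=\varphi=\mathbf 1_{[0,2]}(L)\varphi$, and use $e^{s\sqrt L}\varphi=e^{s\sqrt\lambda}\varphi$. ∎

Let $L_0=-\sum_i\partial_i^2$ on $L^2(\mathbb R^d)$. Define $J:L^2(\mathbb R^d)\to L^2(M)$ by restricting to $B_{1/\varepsilon}$ and extending by zero. Then $\|J\|\le2$.

A limit "as $\varepsilon\to0$" is taken along an arbitrary sequence of $\varepsilon$-flat manifolds, each with either boundary condition. Since the sequence is arbitrary, such a limit is uniform over all $\varepsilon$-flat manifolds.

**Lemma 4.** *Fix a continuous admissible $F$ and $u\in L^2(\mathbb R^d)$. Then*
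$$\|F(L)Ju-F(L_0)u\|_{C^1(B_3)}\to0\qquad\text{as }\varepsilon\to0.$$

*Proof.* We first show that every continuous $F$ vanishing at infinity satisfies
$$\|F(L)Ju-JF(L_0)u\|\to0\qquad\text{for all }u\in L^2(\mathbb R^d).\tag{9}$$

Begin with $F(\lambda)=(1+\lambda)^{-1}$. The operators in (9) are uniformly bounded, so it suffices to treat the dense set of $u=(1+L_0)v$ with $v\in C_c^\infty(\mathbb R^d)$. For small $\varepsilon$, the support of $v$ lies in $B_{1/\varepsilon}$, and the function to be estimated is $w=(1+L)^{-1}u-v$. It belongs to the form domain, and
$$\begin{aligned}\|w\|^2+\mathcal E(w,w)&=\langle u-v,w\rangle-\mathcal E(v,w)\\&=\int\big((m-1)(L_0v)\,w+(I-A)\nabla v\cdot\nabla w\big)\,dx\\&\le C\varepsilon\,\|v\|_{H^2}\big(\|w\|^2+\mathcal E(w,w)\big)^{1/2}.\end{aligned}$$
The second line uses $\int(L_0v)w\,dx=\int\nabla v\cdot\nabla w\,dx$. Hence $\|w\|\to0$.

The functions in $C_0([0,\infty))$ that satisfy (9) form a uniformly closed linear space. This space is an algebra, because
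$$\begin{aligned}(F_1F_2)(L)J-J(F_1F_2)(L_0)={}&F_1(L)\big[F_2(L)J-JF_2(L_0)\big]\\&+\big[F_1(L)J-JF_1(L_0)\big]F_2(L_0).\end{aligned}$$
It contains $(1+\lambda)^{-1}$, which separates points and vanishes nowhere. The Stone–Weierstrass theorem now proves (9).

If $F$ is also admissible, the functions $F(L)Ju$ are bounded in $C^{1,\alpha}(B_3)$ by (7). They converge to $F(L_0)u$ in $L^2(B_3)$ by (9). By Arzelà–Ascoli they converge in $C^1(B_3)$. ∎

## 4. Proof of Theorem 1

In Steps 1–3, $M$ is $\varepsilon$-flat, with $\varepsilon=\varepsilon(d,\alpha)$ chosen in Step 1. Put
$$S=\{j:1\le\lambda_j\le2\},\qquad N=\#S.$$

### Step 1. One eigenfunction for each direction

Fix $x\in B_3$. Apply (7) with $F=\mathbf 1_{[1,2]}$ and $h=\sum_{j\in S}\varphi_j(x)\varphi_j$. This gives $\|h\|^2=h(x)\le C\|h\|$, which is the first of the bounds
$$\sum_{j\in S}\varphi_j(x)^2\le C\quad(x\in B_3),\qquad\sum_{j\in S}\|\varphi_j\|_{C^{1,\alpha}(B_1)}^2\le C.\tag{10}$$
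The second follows by integrating the first over $B_2$ and using (8).

For the lower bound, fix a nonzero continuous $F$ supported in $[1,2]$, with $0\le F\le1$. For a unit vector $p$, let $u_p$ be the real function with Fourier transform $-i(p\cdot\xi)F(|\xi|^2)$. Then
$$\partial_p\big[F(L_0)u_p\big](0)=(2\pi)^{-d}\int(p\cdot\xi)^2F(|\xi|^2)^2\,d\xi=\|u_p\|_{L^2(\mathbb R^d)}^2=:c_0^2,$$
where $c_0>0$ does not depend on $p$.

Apply Lemma 4 to $u_p$ for the $d$ coordinate directions. Since $u_p$ is linear in $p$, we can fix $\varepsilon=\varepsilon(d,\alpha)$ so that, for every unit vector $p$,
$$\frac{c_0^2}2\le\partial_p\big[F(L)Ju_p\big](0)=\sum_{j\in S}F(\lambda_j)\,\langle Ju_p,\varphi_j\rangle\,\partial_p\varphi_j(0).$$
As $\|Ju_p\|\le2c_0$, the Cauchy–Schwarz and Bessel inequalities give
$$\sum_{j\in S}|\partial_p\varphi_j(0)|^2\ge c_0^2/16.\tag{11}$$

In particular $N\ge1$. By (10), the numbers $\|\varphi_j\|^2_{C^{1,\alpha}(B_1)}+1/N$, $j\in S$, sum to at most $C+1$. Comparing with (11), we find $b=b(d,\alpha)>0$ such that every unit vector $p$ admits a $j\in S$ with
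$$|\partial_p\varphi_j(0)|^2\ge b^2\Big(\|\varphi_j\|_{C^{1,\alpha}(B_1)}^2+\frac1N\Big).\tag{12}$$

### Step 2. Choosing $d$ eigenfunctions

For $l=1,\dots,d$ in turn, choose a unit vector $p_l$ orthogonal to $\nabla\varphi_{i_1}(0),\dots,\nabla\varphi_{i_{l-1}}(0)$. Let $i_l$ be an index given by (12) for $p=p_l$. Put
$$\psi_l=\varphi_{i_l}/|\nabla\varphi_{i_l}(0)|,\qquad\Psi=(\psi_1,\dots,\psi_d).$$
Then (12) gives
$$|\partial_{p_l}\psi_l(0)|\ge b,\qquad\|\psi_l\|_{C^{1,\alpha}(B_1)}\le1/b,\qquad|\nabla\varphi_{i_l}(0)|\ge bN^{-1/2}.\tag{13}$$

The rows of $T=D\Psi(0)$ are unit vectors. By the first inequality in (13), each has distance at least $b$ from the span of the preceding rows. Thus $|\det T|\ge b^d$ and $\|T\|\le\sqrt d$. The singular values of $T$ therefore lie in $[\beta,\sqrt d]$, where $\beta=b^dd^{-(d-1)/2}\le1$.

By the second inequality in (13), there is $\theta=\theta(d,\alpha)\in(0,\frac12]$ such that $\|D\Psi-T\|\le\beta/2$ on $B_{2\theta}$. So $\Psi$ satisfies (6) on $B_{2\theta}$, with $\beta'=\sqrt d$.

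### Step 3. The weights

Let $0<\delta\le\theta$, and let $a_l$ be the root mean square of $\psi_l$ over $\mathcal B=B_M(0,\delta)$. Recall that $B_{\delta/2}\subset\mathcal B\subset B_{2\delta}$. We claim that
$$c_d\,\delta\le a_l\le1/b,\tag{14}$$
where $c_d>0$ depends only on $d$.

The upper bound follows from (13). For the lower bound, let $e$ be the unit vector $\nabla\psi_l(0)$. On $B_{2\theta}$ we have $\partial_e\psi_l\ge1-\beta/2\ge1/2$. Hence
$$\psi_l(x+\delta e/4)-\psi_l(x)\ge\delta/8\qquad(x\in B_{\delta/4}).$$
Taking $L^2(dx)$ norms gives $2\|\psi_l\|_{L^2(B_{\delta/2})}\ge(\delta/8)|B_{\delta/4}|^{1/2}$, which proves (14).

The weights and the map associated with $\mathcal B$ are
$$\gamma_l=\frac1{a_l\,|\nabla\varphi_{i_l}(0)|},\qquad\Phi=(\psi_1/a_1,\dots,\psi_d/a_d).$$
By (4), (6), (10), (13) and (14), there is $C_1=C_1(d,\alpha)\ge1$ such that, for $x,y\in\mathcal B$,
$$\frac{d_M(x,y)}{C_1}\le|\Phi(x)-\Phi(y)|\le\frac{C_d}{\delta}\,d_M(x,y),\qquad\frac1{C_1}\le\gamma_l\le\frac{C_1\sqrt N}{\delta}.\tag{15}$$

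### Step 4. Scaling back

Now let $M$ be as in Theorem 1. With the $\varepsilon$ of Step 1, set
$$\sigma=\min\{\sigma_0,\ 2^{-d/4}/C_1\},\qquad\kappa_0=\max\{(\sigma\theta)^{-1},\ 2\sigma^{-2},\ C_1\sigma^{-d/2}\}.$$
Given $\kappa\ge\kappa_0$, rescale by $r=\sigma\rho$ and apply Steps 1–3 with $\delta=(\kappa\sigma)^{-1}\le\theta$. The rescaled ball of radius $\delta$ is the original $B_M(z,\rho/\kappa)$. By (5), the map $\Phi$ is unchanged, and $\gamma_l=r^{d/2}\tilde\gamma_l$.

For (a), the two Lipschitz constants in (15) become $1/(C_1r)\ge1/\rho$ and $C_d/(\delta r)=C_d\kappa/\rho$.

For (b), the chosen eigenvalues lie in $[r^{-2},2r^{-2}]\subset[\rho^{-2},\kappa\rho^{-2}]$.

For (c), we have $\gamma_l\ge r^{d/2}/C_1\ge\rho^{d/2}/\kappa$. If (2) holds, then $r^dN\le2^{d/2}C_{\rm count}\,\mu(M)$, and so
$$\gamma_l\le C_1\kappa\sigma\,(r^dN)^{1/2}\le\kappa\,(C_{\rm count}\,\mu(M))^{1/2}.$$
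This proves Theorem 1. ∎

**Remark.** For $0<\eta\le1$, the same proof works with $[1,1+\eta]$ in place of $[1,2]$. The constant $\kappa_0$ then also depends on $\eta$, and $\max_l\lambda_{i_l}\le(1+\eta)\min_l\lambda_{i_l}$.

## 5. Proof of Theorem 2

Let $\Gamma(x,y)=(4\pi)^{-d/2}e^{-|x-y|^2/4}$. We first show that, on $\varepsilon$-flat manifolds,
$$\sup_{x,y\in B_3}|\nabla_xK_1(x,y)-\nabla_x\Gamma(x,y)|\to0\qquad\text{as }\varepsilon\to0.\tag{16}$$

By (7) and the Riesz representation theorem, for each $y\in B_3$ there is $k_y\in L^2(M)$ with $(e^{-L/2}h)(y)=\langle k_y,h\rangle$ for all $h$. The same estimate gives
$$\|k_y\|\le C,\qquad\|k_y-k_{y'}\|\le C|y-y'|.$$
Here $k_y=K_{1/2}(\cdot,y)$, so $K_1(\cdot,y)=e^{-L/2}k_y$ by the semigroup law. By (7) again, the map $y\mapsto K_1(\cdot,y)$ from $B_3$ to $C^{1,\alpha}(B_3)$ is bounded and Lipschitz, with uniform constants. Thus $K_1$ and $\nabla_xK_1$ are uniformly bounded and uniformly equicontinuous on $B_3\times B_3$.

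Lemma 4 with $F(\lambda)=e^{-\lambda}$ gives, for $u\in C_c(B_3)$ and $x\in B_3$,
$$\int K_1(x,y)u(y)m(y)\,dy\to\int\Gamma(x,y)u(y)\,dy.$$
Since $m\to1$, the only possible uniform subsequential limit of $(K_1,\nabla_xK_1)$ is $(\Gamma,\nabla_x\Gamma)$. Arzelà–Ascoli now proves (16).

Take $M$ as in Theorem 2 and rescale by $r=\sigma\rho$, where $\varepsilon$ and $\sigma\le\sigma_0$ are chosen below. The time $t$ becomes $1$. The ball $B_M(z,\rho/\kappa)$ acquires radius $\sigma$, so it lies in $B_{2\sigma}$. By (4) and (5), in the new coordinates $\frac34\le|y_i|<3$ and
$$\Phi=\sigma^{-d}\Psi,\qquad\Psi(x)=\big(\tilde K_1(x,y_i)\big)_{i=1}^d.$$

Let $T$ be the matrix with rows
$$\nabla_x\Gamma(0,y_i)=\tfrac12\Gamma(0,y_i)\,|y_i|\,p_i.$$
The scalar factors are bounded above and below by positive constants depending only on $d$. So the singular values of $T$ lie in an interval $[\beta,\beta']\subset(0,\infty)$ depending only on $d$ and $\nu$.

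Choose first $\varepsilon$, using (16), and then $\sigma$, using the smoothness of $\Gamma$, so that $\|D\Psi-T\|\le\beta/2$ on $B_{2\sigma}$. These choices depend only on $d,\alpha,H,\nu$. By (4), (5) and (6), in the original metric,
$$\frac{3\beta}{8\sigma^{d+1}}\,\frac{d_M(x,x')}\rho\le|\Phi(x)-\Phi(x')|\le\frac{8\beta'}{3\sigma^{d+1}}\,\frac{d_M(x,x')}\rho .$$
This proves Theorem 2. ∎

## Appendix. The classical proof of (3)

We recall Campanato's argument for the one quoted elliptic estimate. Constants here depend on $n,\alpha,D',D$.

Fix a small $r_0>0$. Consider balls $B(r)$ with $r\le r_0$, centred at a point $x_0$ within distance $r_0$ of $D'$. Let $q_r$ be the mean of $\nabla U$ on $B(r)$, and let $e_r$ be the root mean square of $\nabla U-q_r$ there.

Let $W\in U+H_0^1(B(r))$ solve $\operatorname{div}(\mathcal A(x_0)\nabla W)=0$. Testing both equations with $U-W$ shows that $\nabla(U-W)$ has root mean square at most $2r^\alpha(e_r+|q_r|)$ on $B(r)$. The components of $\nabla W-q_r$ are harmonic after a linear change of variables. The gradient estimate for harmonic functions therefore gives, for $\tau\le1/2$,
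$$e_{\tau r}\le C\tau e_r+C\tau^{-n/2}r^\alpha(e_r+|q_r|).$$
Also $|q_{\tau r}|\le|q_r|+\tau^{-n/2}e_r$, by Cauchy–Schwarz.

Fix $\tau$ with $C\tau\le\tau^\alpha/2$, and put
$$Q_r=\max\{r^{-\alpha}e_r,\ 2C\tau^{-n/2-\alpha}|q_r|\}.$$
The two inequalities give $Q_{\tau r}\le(1+C''r^\alpha)Q_r$. Caccioppoli's inequality bounds $Q_{r_0}$ by a constant times $\|U\|_{L^2(D)}$. Since $\prod_k\big(1+C''(\tau^kr_0)^\alpha\big)$ converges, we get
$$r^{-\alpha}e_r+|q_r|\le C'''\|U\|_{L^2(D)}$$
for $r=\tau^kr_0$, and hence, with a larger constant, for all $r\le r_0$. Campanato's characterization [3] says that mean-square oscillation $O(r^\alpha)$ on balls of radius $r$ is equivalent to $\alpha$-Hölder continuity, with comparable constants. This bounds $\nabla U$ in $C^\alpha$ near $D'$, and (3) follows. ∎
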